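\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}

\title{\bf The classification of Leonard systems\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be any field. A Leonard system over $\F$ consists of two linear
transformations with ordered one-dimensional eigenspaces, such that each
transformation is irreducible tridiagonal on the eigenspaces of the other.
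Terwilliger classified these systems by five conditions on four sequences of
scalars. We give a short, self-contained proof of his theorem. Once the first
eigenvalue sequence is fixed, the equations in the theorem are linear, and their
solution space has dimension at most four. The tridiagonal operators that do not
raise the degree of a polynomial embed in this solution space, and a dimension
count shows that they fill it. The proof needs no closed form for the eigenvalues,
and it treats all fields and all families of Leonard systems alike.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a field $\F$ and an integer $d\ge 0$. Let $\cA$ be an $\F$-algebra isomorphic
to $\Mat_{d+1}(\F)$, and identify $\cA$ with $\End(V)$, where $V$ is the
irreducible left $\cA$-module. An element of $\cA$ with $d+1$ distinct eigenvalues
in $\F$ is \emph{multiplicity-free}. The space $V$ is then the direct sum of its
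eigenspaces, and the corresponding projections are its \emph{primitive
idempotents}. A tridiagonal matrix is \emph{irreducible} if it has no zero on the
subdiagonal or superdiagonal.

\begin{definition}[{\cite[Definition 1.4]{T}}]\label{def:ls}
Let $A,A^*\in\cA$ be multiplicity-free, with primitive idempotents
$E_0,\dots,E_d$ and $E^*_0,\dots,E^*_d$. The sequence
\[
\Phi=(A;E_0,\dots,E_d;A^*;E^*_0,\dots,E^*_d)
\]
is a \emph{Leonard system} over $\F$ if for $0\le i,j\le d$,
\begin{align}
&E_iA^*E_j \text{ is zero when } |i-j|>1 \text{ and nonzero when } |i-j|=1,
\label{eq:ls1}\\
&E^*_iAE^*_j \text{ is zero when } |i-j|>1 \text{ and nonzero when } |i-j|=1.
\label{eq:ls2}
\end{align}
Two Leonard systems are \emph{isomorphic} if an isomorphism of $\F$-algebras
carries one to the other, term by term.
\end{definition}

Four sequences are attached to $\Phi$. The \emph{eigenvalue sequence} and the
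\emph{dual eigenvalue sequence} are given by $AE_i=\theta_iE_i$ and
$A^*E^*_i=\theta^*_iE^*_i$. Call a basis $v_0,\dots,v_d$ of $V$ \emph{split} if
there are scalars $\varphi_1,\dots,\varphi_d$ with
\[
Av_i=\theta_iv_i+v_{i+1},\qquad A^*v_i=\theta^*_iv_i+\varphi_iv_{i-1}
\qquad(0\le i\le d),
\]
where the terms involving $v_{-1}$ and $v_{d+1}$ are zero. In a split basis $v_0$
spans $E^*_0V$ and determines the other $v_i$. Such a basis is therefore unique up
to a common factor, and the $\varphi_i$ depend only on $\Phi$. Its existence is
proved in Section~\ref{sec:split}. The scalars $\varphi_1,\dots,\varphi_d$ form the
\emph{$\varphi$-sequence} of $\Phi$. This agrees with the definition in \cite{T},
because every isomorphism $\cA\to\Mat_{d+1}(\F)$ comes from a basis of $V$.
Reversing the order of $E_0,\dots,E_d$ gives a Leonard system $\Phi^\Downarrow$,
whose $\varphi$-sequence $\phi_1,\dots,\phi_d$ is the \emph{$\phi$-sequence} of
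$\Phi$.

Our purpose is to give a new proof of the following theorem of Terwilliger.

\begin{theorem}[{\cite[Theorem 1.9]{T}}]\label{thm:main}
Consider four sequences
\[
\theta_0,\dots,\theta_d;\qquad \theta^*_0,\dots,\theta^*_d;\qquad
\varphi_1,\dots,\varphi_d;\qquad \phi_1,\dots,\phi_d
\]
in $\F$. They are, respectively, the eigenvalue sequence, dual eigenvalue sequence,
$\varphi$-sequence and $\phi$-sequence of a Leonard system over $\F$ if and only if
they satisfy the following conditions.
\begin{enumerate}
\item All the $\varphi_i$ and all the $\phi_i$ are nonzero.
\item The $\theta_i$ are distinct, and the $\theta^*_i$ are distinct.
\item $\displaystyle
\varphi_i=\phi_1\sum_{h=0}^{i-1}\frac{\theta_h-\theta_{d-h}}{\theta_0-\theta_d}
+(\theta^*_i-\theta^*_0)(\theta_{i-1}-\theta_d)\qquad(1\le i\le d)$.
\item $\displaystyle
\phi_i=\varphi_1\sum_{h=0}^{i-1}\frac{\theta_h-\theta_{d-h}}{\theta_0-\theta_d}
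+(\theta^*_i-\theta^*_0)(\theta_{d-i+1}-\theta_0)\qquad(1\le i\le d)$.
\item The quotients
\[
\frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i},\qquad
\frac{\theta^*_{i-2}-\theta^*_{i+1}}{\theta^*_{i-1}-\theta^*_i}
\qquad(2\le i\le d-1)
\]
all have the same value.
\end{enumerate}
In this case the four sequences determine the Leonard system up to isomorphism.
\end{theorem}

\noindent The proof is completed in Section~\ref{sec:class}.

\medskip
Theorem~\ref{thm:main} is the linear algebraic form of a theorem on orthogonal
polynomials due to Leonard \cite{L} and Bannai and Ito \cite{BI}. The simplest
earlier proof known to us is Terwilliger's second one
\cite[Sections 3--17]{Tnotes}. Both of his proofs construct a Leonard system by
starting with two bidiagonal matrices and establishing tridiagonality afterwards.
Both rely on three calculations:
\begin{itemize}
\item the entries of a cubic commutator in the bidiagonal matrices
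\cite[Lemma 12.4]{T};
\item closed forms for the eigenvalues and for the sum in (iii), in four and five
cases respectively, depending on the value in (v), the characteristic of $\F$ and
the parity of $d$ \cite[Section 9, Lemma 10.2]{T};
\item a separate argument for $E_dA^*E_0=0$, which the commutator does not give
(\cite[Section 11]{T}, replaced by the wrap-around result in
\cite[Section 8]{Tnotes}).
\end{itemize}

Our proof needs none of the three. We fix the $\theta_i$ and consider the vector
space $\cL$ of all tridiagonal operators that do not raise the degree of a
polynomial function on $\{\theta_0,\dots,\theta_d\}$. Every element of $\cL$ has
parameters $\theta^*_i,\varphi_i,\phi_i$ that depend linearly on it, and it gives a
Leonard system when (i) and (ii) hold. Suppose that $d\ge2$ and that the $\theta_i$
satisfy their part of (v). We show that the parameters of every element of $\cL$
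satisfy (iii)--(v), with denominators cleared. These are linear equations, with a
solution space of dimension at most $4$. On the other hand, a tridiagonal operator
has $3d+1$ entries, and it lies in $\cL$ as soon as it does not raise the degree of
$1,\lambda,\lambda^2$. That imposes $3d-3$ conditions, so $\dim\cL\ge4$. Hence every
solution occurs. In this way the existence half of the theorem follows from the
calculations made for the necessity half.

Several ingredients come from earlier work. The viewpoint of
Section~\ref{sec:split} is known: see \cite{Tsplit} and \cite[Sections 3, 4]{Tpa}
for the two bidiagonal forms, and Vinet and Zhedanov \cite[Section 2]{VZ} for
difference operators on a finite grid. The symmetrization in Lemma~\ref{lem:build}
is used in \cite[Section 4]{Tnotes} and \cite{VZ}. Lemmas~\ref{lem:identity} and
\ref{lem:deg3} adapt \cite[Lemmas 12.1, 12.2]{T}. An induction like that of
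Lemma~\ref{lem:propagate}(ii), based on an Askey--Wilson relation, is used by Hanson
\cite[Section 3]{H}. In Section~\ref{sec:sum}, the symmetric polynomial, the
recursion \eqref{eq:varthetarec} and the use of the last row of a matrix have
counterparts in \cite[Lemma 12.3, Lemma 10.3, Section 11]{T}, and
Lemma~\ref{lem:sum} gives one coefficient of an expansion studied in \cite{Tlow}.
To our knowledge, the new points are the dimension count and the use of divided
differences to remove the case analysis. All of these ingredients are proved below.
We assume only elementary linear algebra and polynomial interpolation.

The appendix, which is not needed for Theorem~\ref{thm:main}, recovers the other two
main results of \cite{T}.

\section{Some preliminaries}

For $d=0$ we have $\cA=\F$, $A=\theta_0$, $A^*=\theta^*_0$, and all our claims about
Leonard systems are trivial. From now on we assume $d\ge1$.

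\begin{definition}\label{def:setup}
Fix distinct $\theta_0,\dots,\theta_d\in\F$, and let $P$ be the algebra of
$\F$-valued functions on $\{\theta_0,\dots,\theta_d\}$. We identify each $f\in P$
with the unique polynomial in $\F[\lambda]$ of degree at most $d$ that represents
it. For $0\le i\le d$ let $P_i$ consist of the elements of degree at most $i$, and
put $P_{-1}=0$. Define
\[
\tau_i=\prod_{h=0}^{i-1}(\lambda-\theta_h),\qquad
\eta_i=\prod_{h=0}^{i-1}(\lambda-\theta_{d-h})\qquad(0\le i\le d).
\]
The \emph{entries} $T_{ij}$ of an operator $T\in\End(P)$ are given by
\[
(Tf)(\theta_i)=\sum_{j=0}^dT_{ij}f(\theta_j)\qquad(f\in P,\ 0\le i\le d),
\]
and $T$ is called (irreducible) tridiagonal if this matrix is. Let $X\in\End(P)$ be
multiplication by $\lambda$. Its matrix is
$\operatorname{diag}(\theta_0,\dots,\theta_d)$.
\end{definition}

\begin{definition}\label{def:L}
In the setting of Definition~\ref{def:setup}, let $\cL$ be the vector space of all
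tridiagonal $T\in\End(P)$ such that $TP_i\subseteq P_i$ for $0\le i\le d$.
\end{definition}

These two definitions remain in force for the rest of the paper. By \emph{reversal}
we mean replacing each $\theta_i$ by $\theta_{d-i}$. Reversal leaves $P$, $P_i$, $X$
and $\cL$ unchanged, and it interchanges $\tau_i$ and $\eta_i$.

The \emph{divided differences} of $f\in P$ are defined by
$f[\theta_i]=f(\theta_i)$ and
\[
f[\theta_i,\dots,\theta_j]=
\frac{f[\theta_{i+1},\dots,\theta_j]-f[\theta_i,\dots,\theta_{j-1}]}
{\theta_j-\theta_i}\qquad(0\le i<j\le d).
\]
We use two standard facts, valid over any field. First,
$f[\theta_i,\dots,\theta_{i+k}]$ is the coefficient of $\lambda^k$ in the polynomial
of degree at most $k$ that agrees with $f$ at $\theta_i,\dots,\theta_{i+k}$. Second,
we have Newton's formula $f=\sum_{k=0}^df[\theta_0,\dots,\theta_k]\,\tau_k$.

\section{The split form}\label{sec:split}

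In this section we attach parameters to each element of $\cL$, and we relate $\cL$
to Leonard systems.

\begin{lemma}\label{lem:split}
Let $T\in\cL$, and for $0\le i\le d$ let $\theta^*_i$ be the scalar by which $T$
acts on $P_i/P_{i-1}$. There are unique scalars $\varphi_i,\phi_i$ such that
\begin{equation}\label{eq:split}
T\tau_i=\theta^*_i\tau_i+\varphi_i\tau_{i-1},\qquad
T\eta_i=\theta^*_i\eta_i+\phi_i\eta_{i-1}\qquad(1\le i\le d).
\end{equation}
Moreover, $T$ is irreducible if and only if all the $\varphi_i$ and $\phi_i$ are
nonzero.
\end{lemma}

\begin{proof}
Since $\tau_i$ vanishes at $\theta_0,\dots,\theta_{i-1}$ and $T$ is tridiagonal,
$T\tau_i-\theta^*_i\tau_i$ vanishes at $\theta_0,\dots,\theta_{i-2}$. It also lies in
$P_{i-1}$, so it equals $\varphi_i\tau_{i-1}$ for a unique $\varphi_i$. Evaluation at
$\theta_{i-1}$ gives
\[
T_{i-1,i}\,\tau_i(\theta_i)=\varphi_i\,\tau_{i-1}(\theta_{i-1}),
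\]
so $\varphi_i\ne0$ if and only if $T_{i-1,i}\ne0$. Reversal gives the second equation
in \eqref{eq:split}, with $\phi_i\ne0$ if and only if $T_{d-i+1,d-i}\ne0$.
\end{proof}

\begin{definition}\label{def:pi}
For $T\in\cL$ put
\[
\pi(T)=(\theta^*_0,\dots,\theta^*_d;\ \varphi_1,\dots,\varphi_d;\
\phi_1,\dots,\phi_d)\in\F^{3d+1}.
\]
By \eqref{eq:split} and $T1=\theta^*_0$, the map $\pi$ is linear and injective. Call
$T$ \emph{nondegenerate} if the $\theta^*_i$ are distinct and the $\varphi_i,\phi_i$
are nonzero. In that case $T$ is multiplicity-free, and we put
\[
\Phi_T=(X;E_0,\dots,E_d;T;E^*_0,\dots,E^*_d),
\]
where $E_i$ is the primitive idempotent of $X$ for $\theta_i$ and $E^*_i$ is that of
$T$ for $\theta^*_i$.
\end{definition}

\begin{lemma}\label{lem:build}
If $T\in\cL$ is nondegenerate, then $\Phi_T$ is a Leonard system. Its eigenvalue
sequence is $\theta_0,\dots,\theta_d$, and its other three sequences are given by
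$\pi(T)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split}, $T$ is irreducible tridiagonal, which is \eqref{eq:ls1}.
We can therefore choose nonzero $k_0,\dots,k_d\in\F$ with
$k_{i-1}T_{i-1,i}=k_iT_{i,i-1}$ for $1\le i\le d$. Then $X$ and $T$ are self-adjoint
for the nondegenerate symmetric bilinear form
\begin{equation}\label{eq:form}
\langle f,h\rangle=\sum_{i=0}^dk_if(\theta_i)h(\theta_i).
\end{equation}
Let $p_i$ span $E^*_iP$. The eigenvalues of $T$ on $P_j$ are
$\theta^*_0,\dots,\theta^*_j$, so $p_i$ has degree exactly $i$. The $p_i$ are
mutually orthogonal because the $\theta^*_i$ are distinct, and hence
$\langle p_i,p_i\rangle\ne0$. Thus $E^*_iXE^*_j\ne0$ if and only if
$\langle p_i,Xp_j\rangle\ne0$, a condition symmetric in $i$ and $j$. For $j<d$ the
polynomial $Xp_j$ has degree $j+1$, so $E^*_iXE^*_j$ is nonzero for $i=j+1$ and zero
for $i>j+1$. This proves \eqref{eq:ls2}. Finally, by \eqref{eq:split}, the $\tau_i$
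form a split basis for $\Phi_T$ and the $\eta_i$ form a split basis for
$\Phi_T^\Downarrow$.
\end{proof}

\begin{lemma}\label{lem:model}
Every Leonard system $\Phi$ with eigenvalue sequence $\theta_0,\dots,\theta_d$ is
isomorphic to $\Phi_T$ for some nondegenerate $T\in\cL$. In particular, $\Phi$ has a
split basis.
\end{lemma}

\begin{proof}
Write $\Phi$ as in Definition~\ref{def:ls}. Pick $0\ne\xi\in E^*_0V$ and put
$V_i=E^*_0V+\dots+E^*_iV$. By \eqref{eq:ls2} and induction, $A^i\xi\in V_i$ and
$E^*_iA^i\xi\ne0$ for $0\le i\le d$. Hence the map
\[
\sigma:P\to V,\qquad f\mapsto f(A)\xi=\sum_{i=0}^df(\theta_i)E_i\xi
\]
is a linear bijection with $\sigma P_i=V_i$ and $\sigma X=A\sigma$. Put
$T=\sigma^{-1}A^*\sigma$. Its matrix is that of $A^*$ in the basis
$E_0\xi,\dots,E_d\xi$, so $T$ is irreducible tridiagonal by \eqref{eq:ls1}. It
preserves each $P_i$, and it acts on $P_i/P_{i-1}$ as the $i$th dual eigenvalue of
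$\Phi$. So $T\in\cL$, and $T$ is nondegenerate by Lemma~\ref{lem:split}. Conjugation
by $\sigma$ carries $\Phi_T$ to $\Phi$.
\end{proof}

\section{Recurrent sequences and a cubic polynomial}\label{sec:cubic}

We now express condition (v) of Theorem~\ref{thm:main} in terms of a single
polynomial.

\begin{definition}\label{def:g}
For $0\ne\alpha\in\F$, a sequence $x_0,\dots,x_d$ in $\F$ \emph{satisfies
$R(\alpha)$} if
\[
x_{i-1}-x_i=\alpha\,(x_{i-2}-x_{i+1})\qquad(2\le i\le d-1).
\]
Whenever we write $R(\alpha)$, it is understood that $\alpha\ne0$. Define $g\in P$
by $g(\theta_0)=0$ and
\begin{equation}\label{eq:g}
g[\theta_{i-1},\theta_i]=\theta_{i-1}\theta_i\qquad(1\le i\le d).
\end{equation}
\end{definition}

Given condition (ii) of Theorem~\ref{thm:main}, condition (v) says that the
$\theta_i$ and the $\theta^*_i$ satisfy $R(\alpha)$ for a common $\alpha$.

\begin{lemma}\label{lem:cubic}
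Assume $d\ge3$. The $\theta_i$ satisfy $R(\alpha)$ if and only if $g$ has degree $3$
and leading coefficient $\alpha$.
\end{lemma}

\begin{proof}
From \eqref{eq:g} we get $g[\theta_{i-1},\theta_i,\theta_{i+1}]=\theta_i$ for
$1\le i\le d-1$, and then
\[
g[\theta_{i-2},\theta_{i-1},\theta_i,\theta_{i+1}]
=\frac{\theta_{i-1}-\theta_i}{\theta_{i-2}-\theta_{i+1}}\qquad(2\le i\le d-1).
\]
If $g$ is cubic, these all equal its leading coefficient. Conversely, if they all
equal $\alpha$, then the divided differences of higher order vanish, and Newton's
formula gives $g\in\alpha\tau_3+P_2$.
\end{proof}

\begin{lemma}\label{lem:identity}
For every tridiagonal $T\in\End(P)$ and every $f\in P$,
\begin{equation}\label{eq:identity}
T(gf)=g\,T(f)+\lambda\,T(\lambda^2f)-\lambda^2\,T(\lambda f).
\end{equation}
\end{lemma}

\begin{proof}
At $\theta_i$, the left side minus the right side takes the value
\[
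\sum_{j=0}^dT_{ij}f(\theta_j)
\bigl(g(\theta_j)-g(\theta_i)-\theta_i\theta_j(\theta_j-\theta_i)\bigr).
\]
The first factor in each term vanishes if $|i-j|>1$. By \eqref{eq:g}, the last factor
vanishes if $|i-j|\le1$.
\end{proof}

\begin{lemma}\label{lem:deg3}
If $\cL$ contains a nondegenerate element $T$, then the $\theta_i$ satisfy
$R(\alpha)$ for some $\alpha$.
\end{lemma}

\begin{proof}
The condition is vacuous for $d\le2$, so assume $d\ge3$. With $f=1$,
\eqref{eq:identity} reads
\[
Tg-\theta^*_0g=\lambda\,T(\lambda^2)-\lambda^2\,T(\lambda).
\]
The right side has degree $3$, with leading coefficient
$\theta^*_2-\theta^*_1\ne0$. In particular $g$ is not constant. If $g$ has degree
$n\ge1$, then so does the left side, because $\theta^*_n\ne\theta^*_0$. Hence $n=3$,
and Lemma~\ref{lem:cubic} applies.
\end{proof}

\begin{lemma}\label{lem:propagate}
Assume that the $\theta_i$ satisfy $R(\alpha)$.
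\begin{enumerate}
\item For every $T\in\cL$, the $\theta^*_i$ satisfy $R(\alpha)$.
\item If $T\in\End(P)$ is tridiagonal and $T(\lambda^i)\in P_i$ for
$0\le i\le\min(d,2)$, then $T\in\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is nothing to prove for $d\le2$. Let $3\le n\le d$. By \eqref{eq:identity},
\begin{equation}\label{eq:step}
T(g\lambda^{n-3})=g\,T(\lambda^{n-3})+\lambda\,T(\lambda^{n-1})
-\lambda^2\,T(\lambda^{n-2}),
\end{equation}
and by Lemma~\ref{lem:cubic}, $g\lambda^{n-3}$ has degree $n$ and leading
coefficient $\alpha$.

(i) The coefficients of $\lambda^n$ in \eqref{eq:step} give
$\alpha\theta^*_n=\alpha\theta^*_{n-3}+\theta^*_{n-1}-\theta^*_{n-2}$. This is the
equation of $R(\alpha)$ with $i=n-1$.

(ii) Suppose $TP_j\subseteq P_j$ for all $j<n$. Then the right side of
\eqref{eq:step} lies in $P_n$. Since $P_n=\F g\lambda^{n-3}+P_{n-1}$, we get
$TP_n\subseteq P_n$. The claim follows by induction on $n$.
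\end{proof}

\section{A sum}\label{sec:sum}

In this section we obtain conditions (iii) and (iv) for every element of $\cL$.

\begin{definition}\label{def:sum}
For this section assume that the $\theta_i$ satisfy $R(\alpha)$, and write
\[
\vartheta_i=\sum_{h=0}^{i-1}\frac{\theta_h-\theta_{d-h}}{\theta_0-\theta_d}
\qquad(1\le i\le d).
\]
Both the assumption and the scalars $\vartheta_i$ are invariant under reversal.
\end{definition}

\begin{lemma}\label{lem:sym}
In the setting of Definition~\ref{def:sum},
\[
(\theta_i-\theta_{j-1})(\theta_i-\theta_{j+1})
=(\theta_j-\theta_{i-1})(\theta_j-\theta_{i+1})\qquad(1\le i,j\le d-1).
\]
\end{lemma}

\begin{proof}
We may assume $i\ne j$, so that $d\ge3$. Consider the symmetric polynomial
\[
Q(\lambda,\mu)=\frac{g(\lambda)-g(\mu)}{\lambda-\mu}-\lambda\mu .
\]
By Lemma~\ref{lem:cubic}, $Q(\lambda,\theta_j)$ is quadratic with leading
coefficient $\alpha$. By \eqref{eq:g} its roots are $\theta_{j-1}$ and
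$\theta_{j+1}$. So the left side of the claim is
$\alpha^{-1}Q(\theta_i,\theta_j)$, which is symmetric in $i$ and $j$.
\end{proof}

\begin{lemma}\label{lem:sum}
In the setting of Definition~\ref{def:sum},
\[
\tau_i[\theta_{d-1},\theta_d]=\vartheta_i\,\tau_{i-1}(\theta_d)
\qquad(1\le i\le d).
\]
\end{lemma}

\begin{proof}
For $i=1$ both sides are $1$. Assume the claim for some $i\le d-1$. Put $m=d-i+1$
and
\[
r_h=\frac{\theta_{h+1}-\theta_{h+m-1}}{\theta_h-\theta_{h+m}}
\qquad(0\le h\le i-1).
\]
For $1\le h\le i-1$, Lemma~\ref{lem:sym} with the indices $h$ and $h+m-1$ says that
$r_{h-1}=r_h$. So all these fractions equal the last one,
$r=(\theta_i-\theta_{d-1})/(\theta_{i-1}-\theta_d)$. Their denominators add up to
$(\theta_0-\theta_d)\vartheta_i$, and their numerators add up to
$(\theta_0-\theta_d)(\vartheta_{i+1}-1)$. Therefore
\begin{equation}\label{eq:varthetarec}
\vartheta_{i+1}=1+r\vartheta_i .
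\end{equation}
Using $\tau_{i+1}=(\lambda-\theta_i)\tau_i$, then the induction hypothesis, and then
\eqref{eq:varthetarec}, we find
\begin{align*}
\tau_{i+1}[\theta_{d-1},\theta_d]
&=\tau_i(\theta_d)+(\theta_{d-1}-\theta_i)\,\tau_i[\theta_{d-1},\theta_d]\\
&=(1+r\vartheta_i)\,\tau_i(\theta_d)=\vartheta_{i+1}\,\tau_i(\theta_d).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:phi}
In the setting of Definition~\ref{def:sum}, the parameters $\pi(T)$ of every
$T\in\cL$ satisfy conditions \textup{(iii)} and \textup{(iv)} of
Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
For all $f\in P$ we have
\[
(Tf)(\theta_d)=\theta^*_0\,f(\theta_d)+\phi_1\,f[\theta_{d-1},\theta_d].
\]
Indeed, both sides are linear functions of the pair
$(f(\theta_{d-1}),f(\theta_d))$, and by Lemma~\ref{lem:split} they agree for $f=1$
and for $f=\eta_1=\lambda-\theta_d$. Now take $f=\tau_i$. By \eqref{eq:split} and
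Lemma~\ref{lem:sum},
\[
\theta^*_i\tau_i(\theta_d)+\varphi_i\tau_{i-1}(\theta_d)
=\theta^*_0\tau_i(\theta_d)+\phi_1\vartheta_i\tau_{i-1}(\theta_d).
\]
Dividing by $\tau_{i-1}(\theta_d)\ne0$ gives
$\varphi_i=\phi_1\vartheta_i+(\theta^*_i-\theta^*_0)(\theta_{i-1}-\theta_d)$, which
is (iii). Reversal fixes $\theta^*_i$ and interchanges $\varphi_i$ and $\phi_i$, so
it turns (iii) into (iv).
\end{proof}

\section{The classification of Leonard systems}\label{sec:class}

We come to the dimension count.

\begin{lemma}\label{lem:count}
Assume that the $\theta_i$ satisfy $R(\alpha)$. Let $\cS\subseteq\F^{3d+1}$ consist
of all
\[
(\theta^*_0,\dots,\theta^*_d;\ \varphi_1,\dots,\varphi_d;\ \phi_1,\dots,\phi_d)
\]
such that the $\theta^*_i$ satisfy $R(\alpha)$ and conditions \textup{(iii)},
\textup{(iv)} of Theorem~\ref{thm:main} hold. Then $\pi(\cL)=\cS$.
\end{lemma}

\begin{proof}
Since the $\theta_i$ are fixed, $\cS$ is a linear subspace. By
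Lemmas~\ref{lem:propagate}(i) and \ref{lem:phi}, the injective linear map $\pi$ sends
$\cL$ into $\cS$. It suffices to show $\dim\cL\ge\dim\cS$. Put $e=\min(d,2)$.

An element of $\cS$ is determined by $\theta^*_0,\dots,\theta^*_e$ and $\phi_1$.
Indeed, $R(\alpha)$ gives the remaining $\theta^*_i$, then (iii) gives the
$\varphi_i$, and then (iv) gives the $\phi_i$. Hence $\dim\cS\le e+2$.

The tridiagonal operators form a space of dimension $3d+1$, and the condition
$T(\lambda^i)\in P_i$ consists of $d-i$ homogeneous linear equations. By
Lemma~\ref{lem:propagate}(ii),
\[
\dim\cL\ \ge\ 3d+1-\sum_{i=0}^e(d-i)\ =\ e+2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the four sequences belong to a Leonard system $\Phi$. The $\theta_i$ are
distinct, so Definition~\ref{def:setup} applies. By Lemmas~\ref{lem:model} and
\ref{lem:build}, $\Phi$ is isomorphic to $\Phi_T$ for a nondegenerate $T\in\cL$, and
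$\pi(T)$ consists of the last three sequences. This gives (i) and (ii). Since $\pi$
is injective, it also shows that the four sequences determine $\Phi$ up to
isomorphism. By Lemma~\ref{lem:deg3} the $\theta_i$ satisfy $R(\alpha)$ for some
$\alpha$. Now Lemma~\ref{lem:propagate}(i) gives (v), and Lemma~\ref{lem:phi} gives
(iii) and (iv).

Conversely, suppose (i)--(v) hold. By (ii), Definition~\ref{def:setup} applies. By
(ii) and (v), the $\theta_i$ and the $\theta^*_i$ satisfy $R(\alpha)$ for a common
$\alpha$; if $d\le2$ take $\alpha=1$. By (iii), (iv) and Lemma~\ref{lem:count}, the
last three sequences make up $\pi(T)$ for some $T\in\cL$. This $T$ is nondegenerate
by (i) and (ii). By Lemma~\ref{lem:build}, $\Phi_T$ is a Leonard system with the four
given sequences.
\end{proof}

\section{Appendix: the tridiagonal relations and the relatives}

Let $\Phi$ be a Leonard system, written as in Definition~\ref{def:ls}. Let $\Phi^*$
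be obtained by interchanging $A,E_i$ with $A^*,E^*_i$, and let $\Phi^\downarrow$ be
obtained by reversing the order of the $E^*_i$. We write $[r,s]=rs-sr$.

\begin{corollary}[{\cite[Theorem 1.12]{T}}]
There are $\beta,\gamma,\gamma^*,\varrho,\varrho^*\in\F$, unique if $d\ge3$, such that
\begin{align*}
[A,\ A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*]&=0,\\
[A^*,\ A^{*2}A-\beta A^*AA^*+AA^{*2}-\gamma^*(A^*A+AA^*)-\varrho^*A]&=0.
\end{align*}
\end{corollary}

\begin{proof}
With $h=\lambda^3-\gamma\lambda^2-\varrho\lambda$, the first relation reads
\[
h(A)A^*-A^*h(A)=(\beta+1)(A^2A^*A-AA^*A^2).
\]
Multiply by $E_i$ on the left and $E_j$ on the right. By \eqref{eq:ls1} and
\eqref{eq:g}, the relation holds if and only if $h-(\beta+1)g$ is constant on
$\{\theta_0,\dots,\theta_d\}$. If $d\le2$, then $1,\lambda,\lambda^2$ span $P$, so
suitable $\gamma,\varrho$ exist for every $\beta$. If $d\ge3$, then by
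Theorem~\ref{thm:main}(v) and Lemma~\ref{lem:cubic} there is exactly one solution
$\beta,\gamma,\varrho$, and $\beta+1$ is the common value in (v). The same argument
for $\Phi^*$ gives the second relation, with the same $\beta$.
\end{proof}

The operations $*,\downarrow,\Downarrow$ produce the eight \emph{relatives} of
$\Phi$. Their eigenvalue sequences are evident. The next result gives all their
$\varphi$-sequences, and hence all their $\phi$-sequences.

\begin{corollary}[{\cite[Theorem 1.11]{T}}]
The $\varphi$-sequences of $\Phi$, $\Phi^\Downarrow$, $\Phi^\downarrow$,
$\Phi^{\downarrow\Downarrow}$ have $i$th terms $\varphi_i$, $\phi_i$, $\phi_{d-i+1}$,
$\varphi_{d-i+1}$, respectively. The operation $*$ does not change the
$\varphi$-sequence of a Leonard system.
\end{corollary}

\begin{proof}
The first two sequences are given by definition. We may take $\Phi=\Phi_T$. Let
$w_0,\dots,w_d$ be the basis dual to $\tau_0,\dots,\tau_d$ under \eqref{eq:form}.
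Since $X$ and $T$ are self-adjoint,
\[
Xw_i=\theta_iw_i+w_{i-1},\qquad Tw_i=\theta^*_iw_i+\varphi_{i+1}w_{i+1}
\qquad(0\le i\le d),
\]
where the terms involving $w_{-1}$ and $w_{d+1}$ are zero. Thus the vectors
$\varphi_1\cdots\varphi_iw_i$ form a split basis for $\Phi^*$ with parameters
$\varphi_i$, and the vectors $w_{d-i}$ form a split basis for
$\Phi^{\downarrow\Downarrow}$ with parameters $\varphi_{d-i+1}$. Applying the last
statement to $\Phi^\Downarrow$ gives the claim for $\Phi^\downarrow$.
\end{proof}

\end{document}
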